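# Determinantal Relations and the Degree of Irrationality of the Symmetric Square of a General Curve

Claude

*Autonomous unpublished manuscript*

## Preface

Two invariants extend the gonality of a curve to a surface $X$ (see [BDELU], [CM2]). The *degree of irrationality* $\operatorname{irr}(X)$ is the least degree of a dominant rational map $X\dashrightarrow\mathbf P^2$. The *connecting gonality* $\operatorname{conn.gon}(X)$ is the least gonality of an irreducible curve through two general points of $X$. Pulling back lines shows that $\operatorname{conn.gon}(X)\le\operatorname{irr}(X)$.

Let $C^{(2)}$ be the symmetric square of a very general curve $C$ of genus $g\ge4$. Bastianelli [B] proved
$$
g-1\ \le\ \operatorname{irr}(C^{(2)})\ \le\ \min\Big\{d_1^{\,2},\ \binom{d_2}{2},\ \binom{d_3-1}{2}-g\Big\}.\tag{0.1}
$$
Here $d_1$ is the gonality of $C$, and $d_2$, $d_3$ are the least degrees of non-degenerate birational models of $C$ in $\mathbf P^2$, $\mathbf P^3$. The lower bound is linear in $g$ and the upper bound is quadratic. He conjectured that the upper bound is the true value for large $g$. Bastianelli and Picoco [BP] showed that the connecting gonality exceeds $d_1$ for $g\ge6$. For products of two curves, Chen and Martin [CM1] determined the degree of irrationality, under a mild genericity assumption, when the genera are large compared with the gonalities. That hypothesis excludes general curves of large genus.

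In this paper we determine the order of growth of $\operatorname{irr}(C^{(2)})$. We prove, for $g\ge6$,
$$
\frac{g(g-2)}8\le\operatorname{irr}(C^{(2)})\le\frac{2g^2+13g-16}{9},
\qquad
\operatorname{conn.gon}(C^{(2)})=\frac{g^2}{8}+O(g)
$$
(Theorem 5.1). The lower bound holds for the gonality of every curve on $C^{(2)}$ other than the obvious copies of $C$ (Theorem 3.9).

We also show that the upper bound in (0.1) is strict for every $g\ge 6$ (Corollary 5.2). Thus the conjecture predicts the correct order, but is false as an equality. The same construction gives a map of degree $5$ in genus three (Corollary 5.3). This answers in the negative the question of Chen and Martin [CM2, §1.4] whether the Gauss map of the theta divisor has minimal degree. We do not determine the exact value of $\operatorname{irr}(C^{(2)})$, nor its leading constant.

The lower bound uses Mumford's method of holomorphic forms [M] on a family of surfaces, as in Voisin [V]. The use of Schiffer variations to evaluate the resulting invariants goes back to Collino–Pirola [CP] and, for zero-cycles on $C\times C$, to Green–Griffiths [GG]. We derive the relation that we need directly from the residue theorem. The main new step is the rank computation in Lemma 3.5.

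The case $g=2$ is contained in the work of Huang, Jiang and Yang [HJY]. Birational invariants of symmetric squares are also the subject of the recent preprint [IMZ], whose results we have not been able to compare with ours.

**Conventions.** All varieties are defined over the field $\mathbf C$ of complex numbers. "Very general" means outside a countable union of proper closed subvarieties. The gonality of a singular curve is that of its normalization. For a smooth curve $C$ with canonical divisor $K$, we put $V=H^0(C,K)$ and $V(-E)=H^0(C,K-E)$.

We fix a local parameter $t_p\in\mathbf C(C)$ at each point $p$. The value at $p$ of a differential, or of a quadratic differential, is taken with respect to $dt_p$. For a moving point we use any local trivialization of $K$. This changes values only by non-zero factors.

**Contents**

1. Preliminaries
2. The determinantal relation
3. Curves on the symmetric square
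4. Maps of small degree
5. Degree of irrationality and connecting gonality

## 1. Preliminaries

We first recall the Kodaira–Spencer map in terms of derivations. Let $\operatorname{Der}(\mathbf C)$ be the $\mathbf C$-vector space of derivations of the abstract field $\mathbf C$. Let $C$ be a smooth projective curve, and let $\delta\in\operatorname{Der}(\mathbf C)$. Then $\delta$ extends to a derivation $D$ of $\mathbf C(C)$. Two extensions differ by a $\mathbf C$-linear derivation, that is, by a meromorphic vector field.

For $p\in C$, let $D_p$ be the unique extension with $D_pt_p=0$. By uniqueness, $D_p$ acts by applying $\delta$ to the coefficients of Laurent expansions in $t_p$. Hence
$$
\operatorname{ord}_p(D_ph)\ge\operatorname{ord}_p(h)\qquad(h\in\mathbf C(C)).\tag{1.1}
$$
In particular, a change of $t_p$ changes $D_p$ by a vector field vanishing at $p$. For a fixed extension $D$, the vector field $D-D_p$ is regular at $p$ for all but finitely many $p$, as one sees by applying it to one non-constant function.

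For a quadratic differential $\varphi$ with at most simple poles, we put
$$
\langle\delta,\varphi\rangle=\sum_{p\in C}\operatorname{Res}_p\big(\varphi\cdot(D-D_p)\big).\tag{1.2}
$$
This is $\mathbf C$-bilinear. It is independent of the $t_p$ by the remark above, and independent of $D$ by the residue theorem. For holomorphic $\varphi$ it is, up to sign, the Serre duality pairing of $\varphi$ with the Kodaira–Spencer class of $\delta$.

**Lemma 1.3.** *A very general curve $C$ of genus $g\ge3$ has the following properties:*

(1) *the map $\operatorname{Der}(\mathbf C)\to H^0(C,2K)^*$ given by (1.2) is surjective;*

(2) *the endomorphism ring of the Jacobian of $C$ is $\mathbf Z$;*

(3) *the gonality of $C$ is $\lfloor (g+3)/2\rfloor$.*

*Proof.* The assertions (2) and (3) are classical (see [ACGH], [ACG]). For (1), take a family of curves over a smooth irreducible variety $B$ over $\overline{\mathbf Q}$ which is étale over the moduli stack. Its Kodaira–Spencer map is an isomorphism. A very general curve is the fibre over a complex point given by an embedding $\overline{\mathbf Q}(B)\subset\mathbf C$. Every derivation of $\overline{\mathbf Q}(B)$ extends to $\mathbf C$, and (1) follows. $\square$

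Until the end of Section 3, the curve $C$ has genus $g\ge3$ and satisfies Lemma 1.3. In particular, it is not hyperelliptic. The next two lemmas are of a familiar kind (compare [LM]). We include their short proofs.

**Lemma 1.4.** *The divisor of a non-constant function on $C$ has at least $g$ points in its support.*

*Proof.* Let $f$ be such a function, and suppose that $\omega\in V$ vanishes at all its zeros and poles. Then $\varphi=\omega\,df/f$ is holomorphic. For every $\delta$, the residue theorem and (1.1) give
$$
\langle\delta,\varphi\rangle=\sum_p\operatorname{Res}_p\Big(\frac{Df}{f}\,\omega-\frac{D_pf}{f}\,\omega\Big)=0 .
$$
By 1.3(1) we have $\varphi=0$, so that $\omega=0$. Since $\dim V=g$, the assertion follows. $\square$

**Lemma 1.5.** *Let $B\subset C\times C$ be an irreducible curve of degree $m\ge1$ over the first factor. If $2m+2<g$, then $B$ is the diagonal or is of the form $C\times\{q\}$.*

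*Proof.* Let $B(z)$ be the divisor on $C$ cut by $B$ over $z$. By 1.3(2), there is an integer $\gamma$ such that
$$
B(z)-B(z')-\gamma\,(z-z')
$$
is principal for all $z$, $z'$. Suppose that $B$ is not of the stated forms. For general $z$, $z'$, the support of $B(z)$ is disjoint from $z$, $z'$ and $B(z')$. The divisor above is then non-zero and is supported on at most $2m+2$ points. This contradicts Lemma 1.4. $\square$

## 2. The determinantal relation

Fix a basis $\psi_1,\dots,\psi_{3g-3}$ of $H^0(C,2K)$. By 1.3(1), we can fix derivations $\delta_1,\dots,\delta_{3g-3}$ dual to this basis under (1.2).

**Lemma-Definition 2.1.** *For each $p\in C$, there is a unique quadratic differential $\varphi_p$, holomorphic outside $p$, such that*
$$
\varphi_p=\big(t_p^{-1}+\text{regular}\big)\,dt_p^{\,2}\ \text{ at }p,\qquad
\langle\delta_i,\varphi_p\rangle=0\quad(1\le i\le 3g-3).
$$

*Proof.* Since $h^0(2K+p)=3g-2$, there is a differential with the required pole. It is unique modulo the $\psi_i$, and the second condition determines it. $\square$

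The following derivation is the Schiffer variation at $z$.

**Lemma 2.2.** *For each $z\in C$, there is a derivation $D^z$ of $\mathbf C(C)$, extending an element $\delta^z$ of $\operatorname{Der}(\mathbf C)$, such that:*

(1) *$D^zt_z$ has a simple pole at $z$;*

(2) *for $p\ne z$, the function $D^zt_p$ is regular at $p$ and has the value $-\varphi_p(z)$ there.*

*Proof.* Put $\delta^z=\sum_i\psi_i(z)\delta_i$, and take any extension $D$ of it. For every $\psi\in H^0(C,2K)$ we have
$$
\langle\delta^z,\psi\rangle=\psi(z)=\operatorname{Res}_z\big(\psi\cdot t_z^{-1}\,\partial/\partial t_z\big).
$$
By Serre duality, we can therefore change $D$ by a meromorphic vector field so that $D-D_p$ is regular at $p$ for all $p\neq z$, and $D-D_z$ has principal part $t_z^{-1}\partial/\partial t_z$ at $z$. Call the result $D^z$. This gives (1) and the regularity in (2). Finally, for $p\ne z$, formula (1.2) reads
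$$
0=\langle\delta^z,\varphi_p\rangle=\varphi_p(z)+(D^zt_p)(p).\qquad\square
$$

**Proposition 2.3.** *Let $\Gamma$ be a smooth projective curve, not necessarily connected. Let $x,y:\Gamma\to C$ and $f:\Gamma\to\mathbf P^1$ be finite maps. Let $z,w\in C$ be distinct points which are not images under $x$ or $y$ of zeros or poles of $f$. Then, for $\omega,\eta\in V(-z-w)$,*
$$
\sum_{\gamma\in\Gamma}\operatorname{ord}_\gamma(f)\,
\begin{vmatrix}\varphi_{x(\gamma)}(z)&\varphi_{y(\gamma)}(z)\\ \varphi_{x(\gamma)}(w)&\varphi_{y(\gamma)}(w)\end{vmatrix}\,
\omega(x(\gamma))\,\eta(y(\gamma))=0 ,
$$
*where the sum runs over the zeros and poles of $f$.*

*Proof.* We may assume that $\Gamma$ is connected. Choose an extension $\mathcal D^z$ of $\delta^z$ to $\mathbf C(\Gamma)$. Then $\mathcal D^z\circ x^*-x^*\circ D^z$ is a $\mathbf C$-linear derivation from $\mathbf C(C)$ to $\mathbf C(\Gamma)$, so it can be evaluated on $\omega$. Call the result $a_z$. Explicitly, if $\omega=u\,dh$, then
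$$
a_z=x^*u\cdot\big(\mathcal D^z(x^*h)-x^*(D^zh)\big).\tag{2.4}
$$
Define $b_z$ in the same way from $y$ and $\eta$. Define $a_w$, $b_w$ from an extension $\mathcal D^w$ of $\delta^w$. We consider the meromorphic differential
$$
\Psi=\begin{vmatrix}
df/f& x^*\omega& y^*\eta\\
\mathcal D^zf/f& a_z& b_z\\
\mathcal D^wf/f& a_w& b_w
\end{vmatrix}
$$
on $\Gamma$. Changing $\mathcal D^z$ by a vector field adds to the second row the contraction of the first row with that field. This does not change $\Psi$, and the same holds for $\mathcal D^w$.

To examine $\Psi$ at a point $\gamma$, we may thus choose extensions which annihilate a local parameter at $\gamma$. By (1.1), applied on $\Gamma$, the functions $\mathcal D^zf/f$ and $\mathcal D^wf/f$ are then regular at $\gamma$.

Put $p=x(\gamma)$, and take $h=t_p$ in (2.4). The term $\mathcal D^z(x^*t_p)$ vanishes at $\gamma$ by (1.1). The function $u\,D^zt_p$ is regular at $p$ by Lemma 2.2, because $u$ vanishes at $p$ if $p=z$. Hence $a_z$ is regular at $\gamma$, and
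$$
a_z(\gamma)=\omega(p)\,\varphi_p(z)\qquad\text{if }p\ne z .
$$
The same argument applies to $a_w$, $b_z$ and $b_w$. Therefore
$$
\operatorname{Res}_\gamma\Psi=\operatorname{ord}_\gamma(f)\,(a_zb_w-a_wb_z)(\gamma),
$$
and the residue theorem gives the assertion. $\square$

## 3. Curves on the symmetric square

Let $\Gamma_0\subset C^{(2)}$ be an irreducible curve which is neither the diagonal nor of the form $p+C$. Let $d$ be its gonality. Let $\Gamma$ be the normalization of the inverse image of $\Gamma_0$ in $C\times C$. The two projections $x,y:\Gamma\to C$ are finite. A map of degree $d$ from the normalization of $\Gamma_0$ to $\mathbf P^1$ induces a finite map $f:\Gamma\to\mathbf P^1$ of degree $2d$.

We choose the coordinate on $\mathbf P^1$ so that $0$ and $\infty$ are two general points. Then
$$
(x,y)_*\operatorname{div}(f)=\sum_{p,q}e_{pq}\,[(p,q)],\qquad e_{pq}=e_{qp}\in\{0,1,-1\},\quad e_{pp}=0,\tag{3.1}
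$$
and $e_{pq}\ne0$ for exactly $2d$ unordered pairs. We call $p$ and $q$ *neighbours* if $e_{pq}\ne0$. Let $\Sigma$ be the set of points having a neighbour. It is the disjoint union of $x(f^{-1}(0))$ and $x(f^{-1}(\infty))$.

**Lemma 3.2.** *The set $\Sigma$ has at least $g$ points, and each of them has at most $4d/g$ neighbours.*

*Proof.* Let $T$ be an irreducible component of the image of $(x,f):\Gamma\to C\times\mathbf P^1$. Let $v$ be its degree over $\mathbf P^1$, and let $r$ be the number of points of $\Gamma$ over a general point of $T$. Then $vr\le 2d$.

Since $0$ and $\infty$ are general, the fibres of $T$ over them give $2v$ points of $\Sigma$, each with exactly $r$ neighbours. These points are the zeros and poles of the norm of $f$ from $T$ to $C$. Lemma 1.4 gives $2v\ge g$, whence $r\le 4d/g$. Every point of $\Sigma$ comes from some $T$. $\square$

Let $\Lambda$ be the space of alternating forms on $V$ spanned by the forms
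$$
\Delta_{pq}(\omega,\eta)=\omega(p)\eta(q)-\omega(q)\eta(p)\qquad(e_{pq}\ne0).
$$
Thus $\dim\Lambda\le2d$. For distinct points $z,w\notin\Sigma$, we put
$$
\Phi_{z,w}=\sum_{p,q}e_{pq}\,\varphi_p(z)\,\varphi_q(w)\,\Delta_{pq}\ \in\Lambda.\tag{3.3}
$$
Since $e_{pq}=e_{qp}$, Proposition 2.3 says that $\Phi_{z,w}$ restricts to zero on $V(-z-w)$.

As $C$ is not hyperelliptic, there is $\omega\in V(-w)$ with $\omega(z)=1$. The linear form
$$
\alpha_{z,w}(\eta)=\Phi_{z,w}(\omega,\eta)\qquad\big(\eta\in V(-z-w)\big)\tag{3.4}
$$
does not depend on the choice of $\omega$. For a finite set $S\subset C$ disjoint from $\Sigma\cup\{z\}$, we put
$$
U(z,S)=\{\eta\in V(-z)\ :\ \eta(w)=0\text{ and }\alpha_{z,w}(\eta)=0\text{ for all }w\in S\}.
$$

**Lemma 3.5.** *Assume $d<g^2/8$. For a general point $z$ and a general set $S$ of $j$ points,*
$$
\dim U(z,S)=\max\{0,\ g-1-2j\}.
$$

*Proof.* Let $u_j$ be the dimension in question. We have $u_0=g-1$ and $u_{j+1}\ge u_j-2$. Also $u_{j+1}\le u_j-1$ if $u_j>0$. If the assertion is false, there is therefore a $j\ge0$ such that
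$$
u_j=g-1-2j\ge2,\qquad u_{j+1}=u_j-1.\tag{3.6}
$$
In particular $j\le(g-3)/2$. We derive a contradiction in three steps.

(1) *There is a subbundle of the trivial bundle $V\times C$, with fibres $W_z\subset V(-z)$ of dimension $g-1-j$, such that*
$$
\alpha_{z,w}=0\ \text{ on }\ W_z\cap V(-w)\quad\text{for general }(z,w).\tag{3.7}
$$

In this step $z$ is the generic point of $C$. Let $k$ be the field of rational functions of $z$, and let $L$ be the field of rational functions of $(z,w)\in C\times C$. We regard $V(-z)$ and $U(z,S)$ as $k$-subspaces of $V\otimes k$.

Trivialize $K$ rationally, and choose the form $\omega=\omega_{z,w}$ of (3.4) rationally in $(z,w)$. We obtain a $k$-linear map
$$
\lambda:V(-z)\to L^2,\qquad \eta\mapsto\big(\eta(w),\ \Phi_{z,w}(\omega_{z,w},\eta)\big),
$$
whose first component is injective. By (3.6), for a general set $S$ of $j$ points, a further general point imposes only one condition on $U(z,S)$. Hence $\lambda(U(z,S))$ spans a line $\ell_S\subset L^2$ over $L$.

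Suppose that $S$ and $S'$ are two $j$-element subsets of a general set of $j+1$ points. Then $U(z,S)\cap U(z,S')$ has dimension $u_{j+1}\ge1$, so $\ell_S=\ell_{S'}$. Replacing the points one at a time, we see that $\ell_S$ is the same line $\ell$ for all general $S$. This line is spanned by $(1,\rho)$ for some $\rho\in L$.

Put $W=\lambda^{-1}(\ell)$. For $\eta\in W$ we have
$$
\Phi_{z,w}(\omega_{z,w},\eta)=\rho(z,w)\,\eta(w).
$$
This gives (3.7). It also shows that $U(z,S)$, for general $S$, consists exactly of the elements of $W$ vanishing on $S$. Since this space is non-zero, the $j$ general points impose independent conditions on $W$. Thus $\dim_kW=u_j+j=g-1-j$.

The subspace $W$ defines a rational map from $C$ to a Grassmannian. This map extends to all of $C$ and gives the required subbundle.

(2) *There are neighbours $p$, $q$ such that the closed set*
$$
B=\{(z,w)\in C\times C\ :\ W_z\subset V(-w)\}
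$$
*contains no curve through $(p,q)$.*

The space $W_z$ has codimension $j+1$ in $V$. If it vanished at $j+2$ distinct points, then the Riemann–Roch theorem would give a pencil of degree $j+2\le(g+1)/2$. This is excluded by 1.3(3). Hence the fibre of $B$ over any $z$ consists of $z$ and at most $j$ other points.

It follows that every irreducible curve in $B$ dominates the first factor, and that the curves other than the diagonal have total degree at most $j$ over it. Since $2j+2<g$, Lemma 1.5 shows that these curves have the form $C\times\{q\}$. There are at most $j$ of them.

By Lemma 3.2, we can choose $q\in\Sigma$ with $C\times\{q\}\not\subset B$. Any neighbour $p$ of $q$ then has the required property, because $p\ne q$.

(3) We now work in a small neighbourhood of $(p,q)$, trivializing $K$ by $dt_p$ in the variable $z$ and by $dt_q$ in the variable $w$. Choose $\omega_{z,w}\in V(-w)$ holomorphically, with $\omega_{z,w}(z)=1$.

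Let $\eta_{z,w}\in V(-z-w)$ be a holomorphic family on an open subset of this neighbourhood. We claim that $t_p(z)\,\alpha_{z,w}(\eta_{z,w})$ is holomorphic there. The only poles in (3.3) come from $\varphi_p(z)$ and $\varphi_q(w)$, and they are simple. The first is cancelled by $t_p(z)$. The second is cancelled because, for every $p'$, the factor $\Delta_{p'q}(\omega_{z,w},\eta_{z,w})$ vanishes along $w=q$. This proves the claim. Along $z=p$, with $w\ne q$, we obtain
$$
t_p(z)\,\alpha_{z,w}(\eta_{z,w})\Big|_{z=p}=\sum_{q'}e_{pq'}\,\varphi_{q'}(w)\,\eta_{p,w}(q').\tag{3.8}
$$

Choose a holomorphic family $\beta_z\in V(-z)$ with $\beta_p(q)\ne0$. Near any point outside $B$, there is a holomorphic section $\varepsilon_z\in W_z$ with $\varepsilon_z(w)\ne0$. We put
$$
\theta(z,w)=t_p(z)\,\alpha_{z,w}\Big(\beta_z-\frac{\beta_z(w)}{\varepsilon_z(w)}\,\varepsilon_z\Big).
$$
By (3.7), this does not depend on $\varepsilon$. So $\theta$ is a holomorphic function outside $B$. By step (2) and Hartogs' theorem, it is holomorphic at $(p,q)$.

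On the other hand, $p$ has fewer than $g/2$ neighbours by Lemma 3.2, while $\dim W_p\ge(g+1)/2$. Hence there is a non-zero $\varepsilon_p\in W_p$ vanishing at all neighbours of $p$. We have $\varepsilon_p(w)\ne0$ for $w\ne q$ close to $q$. Extending $\varepsilon_p$ to a local section and using (3.8), we find
$$
\theta(p,w)=\sum_{q'}e_{pq'}\,\varphi_{q'}(w)\,\beta_p(q').
$$
The term $q'=q$ has a pole at $w=q$, and the other terms are regular there. This is a contradiction. $\square$

**Theorem 3.9.** *Let $C$ be a very general curve of genus $g\ge3$. Every irreducible curve on $C^{(2)}$, other than the diagonal and the curves $p+C$, has gonality at least*
$$
\frac12\Big\lfloor\frac{(g-1)^2}{4}\Big\rfloor\ \ge\ \frac{g(g-2)}8 .
$$

*Proof.* We keep the notation above, and may assume $d<g^2/8$. Take general points $z_1,\dots,z_g$ on $C$, and put $V_i=V(-z_1-\dots-z_i)$. Then $\dim V_i=g-i$. Let $\Lambda_i\subset\Lambda$ be the subspace of forms which restrict to zero on $V_i$. We have
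$$
0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_g=\Lambda .
$$

For $0\le i\le g-1$, choose $\omega_i\in V_i$ with $\omega_i(z_{i+1})=1$. The map
$$
\Lambda_{i+1}\to V_{i+1}^*,\qquad \Phi\mapsto\Phi(\omega_i,\,\cdot\,)
$$
vanishes on $\Lambda_i$. For $1\le l\le i$, the form $\Phi_{z_{i+1},z_l}$ belongs to $\Lambda_{i+1}$, and its image is the restriction of $\alpha_{z_{i+1},z_l}$. The common kernel of these $i$ linear forms on $V_{i+1}$ is $U(z_{i+1},\{z_1,\dots,z_i\})$. Lemma 3.5 now gives
$$
\dim\Lambda_{i+1}/\Lambda_i\ \ge\ (g-1-i)-\max\{0,\,g-1-2i\}=\min\{i,\ g-1-i\}.
$$
Summing over $i$, we obtain
$$
2d\ \ge\ \dim\Lambda\ \ge\ \sum_{i=0}^{g-1}\min\{i,\,g-1-i\}=\Big\lfloor\frac{(g-1)^2}4\Big\rfloor.\qquad\square
$$

## 4. Maps of small degree

In this section $C$ is any smooth projective curve of positive genus. Given a model of $C$ in $\mathbf P^3$, one maps $C^{(2)}$ to a plane by intersecting that plane with the secant lines. This is the construction behind the third term of (0.1). We apply it to a model lying on a quadric, and take the plane to be tangent to the quadric. When the point of tangency is a singular point of the model, the degree drops.

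**Proposition 4.1.** *Let $x$, $y$ generate $\mathbf C(C)$, and let $k_1$, $k_2$ be their degrees. Let $m$ be the degree of the greatest common divisor of their polar divisors. Then*
$$
\phi(P+Q)=\big[\,x(P)-x(Q)\ :\ y(P)-y(Q)\ :\ x(P)y(P)-x(Q)y(Q)\,\big]
$$
*defines a dominant map $C^{(2)}\dashrightarrow\mathbf P^2$, and*
$$
\deg\phi\le\binom{k_1}2+\binom{k_2}2-\binom m2 .
$$

*Proof.* Since $C$ is not rational, the functions $1,x,y,xy$ are linearly independent. Put $r=(x,y,xy)$. In a local coordinate $t$, the Wronskian $\det(r',r'',r''')$ is then not identically zero. We have
$$
\det\big(r'(t),\ r(t+h)-r(t),\ r'(t+h)\big)=\tfrac1{12}\det(r',r'',r''')(t)\,h^4+O(h^5).
$$
The left-hand side is non-zero exactly where $\phi$ has an invertible differential. So $\phi$ is dominant.

Take a general point $[1:-a:b]$. For a pair with finite coordinates and $x(P)\ne x(Q)$, the condition $\phi(P+Q)=[1:-a:b]$ is equivalent to
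$$
y(Q)=a\,x(P)+b,\qquad y(P)=a\,x(Q)+b.\tag{4.2}
$$
Let $G\subset C\times C$ be the pull-back, under $(P,Q)\mapsto(x(P),y(Q))$, of the closure of the line $Y=aX+b$ in $\mathbf P^1\times\mathbf P^1$. Let $G'$ be its transpose. Then $G\cdot G'=k_1^2+k_2^2$.

The divisors $G$ and $G'$ have no common component. Indeed, their components dominate both factors. A common component on which $x(P)\not\equiv x(Q)$ would give a curve in a general fibre of $\phi$. A common component on which $x(P)\equiv x(Q)$ would give $y=ax+b$ on $C$.

We find three disjoint sets of points in $G\cap G'$.

(1) The fibre of $\phi$ gives $2\deg\phi$ points.

(2) The function $y-ax$ has degree $k_1+k_2-m$. Its fibre over $b$ gives that many points of the diagonal.

(3) Write the greatest common divisor of the polar divisors as $\sum\mu_PP$, and let $P$, $Q$ be in its support, possibly equal. Let $s$, $t$ be local parameters on the two factors at $(P,Q)$. The local equations of both $G$ and $G'$ lie in the ideal $(s^{\mu_P},t^{\mu_Q})$. So the intersection multiplicity at $(P,Q)$ is at least $\mu_P\mu_Q$. These points contribute at least $m^2$ in total.

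Therefore $2\deg\phi\le k_1^2+k_2^2-(k_1+k_2-m)-m^2$, which is the assertion. $\square$

**Corollary 4.3.** *Suppose that $C$ has a birational plane model of degree $n$ with two distinct points of multiplicities $m_1$ and $m_2$. Then*
$$
\operatorname{irr}(C^{(2)})\le\binom n2-m_1m_2 .
$$

*Proof.* Choose coordinates $[X:Y:Z]$ so that the points are $[1:0:0]$ and $[0:1:0]$. Their scheme-theoretic inverse images on $C$ are disjoint divisors $N_1$, $N_2$ of degrees $m_1$, $m_2$. The line $Z=0$ cuts a divisor $N_1+N_2+M$ with $M\ge0$.

The polar divisors of $x=X/Z$ and $y=Y/Z$ are $N_1+M$ and $N_2+M$. We apply Proposition 4.1 with $k_1=n-m_2$, $k_2=n-m_1$ and $m=n-m_1-m_2$. $\square$

## 5. Degree of irrationality and connecting gonality

We use the following standard facts on a general curve $C$ of genus $g\ge6$ (see [ACGH, Chap. V] and [ACG, Chap. XXI]).

- We have $d_r=g+r-\lfloor g/(r+1)\rfloor$ for $r=1,2,3$.
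- There are at least two pencils of degree $d_1$ on $C$.
- There is a nodal plane model of $C$ of degree $d_2$.
- If $2k\ge g+2$, the simply branched maps $C\to\mathbf P^1$ of degree $k$, taken up to automorphisms of $\mathbf P^1$, form a family of dimension $2k-g-2$.

**Theorem 5.1.** *Let $C$ be a very general curve of genus $g\ge6$. Then*
$$
\frac{g(g-2)}8\le\operatorname{conn.gon}(C^{(2)})\le\frac{(g+3)(g+5)}8
$$
*and*
$$
\frac{g(g-2)}8\le\operatorname{irr}(C^{(2)})\le\min\Big\{d_1(d_1-1)-1,\ \binom{d_2}2-4\Big\}\le\frac{2g^2+13g-16}9 .
$$

*Proof.* (1) Two general points of $C^{(2)}$ lie neither on the diagonal nor on a common curve $p+C$. Hence both lower bounds follow from Theorem 3.9.

(2) Put $k=\lfloor(g+5)/2\rfloor$. To a simply branched map $f:C\to\mathbf P^1$ of degree $k$, attach the closure of
$$
\{P+Q\ :\ P\ne Q,\ f(P)=f(Q)\}\subset C^{(2)}.
$$
This curve is irreducible, because the monodromy group of $f$ is the symmetric group. It has a map of degree $\binom k2$ to $\mathbf P^1$, and it determines the fibres of $f$.

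Since $2k-g-2\ge2$, these curves form a family of dimension at least two. One of them therefore passes through two general points. Thus the connecting gonality is at most $\binom k2\le(g+3)(g+5)/8$.

(3) Let $x$, $y$ be functions defining two different pencils of degree $d_1$. By 1.3(2), the field $\mathbf C(x,y)$ is either $\mathbf C(C)$ or rational. In the latter case, the minimality of $d_1$ would make the two pencils equal. So $(x,y)$ maps $C$ birationally onto a curve in $\mathbf P^1\times\mathbf P^1$.

This curve has arithmetic genus $(d_1-1)^2>g$, so it has a singular point. Move that point to $(\infty,\infty)$. Proposition 4.1 then applies with $m\ge2$, and gives the bound $d_1(d_1-1)-1$.

(4) The nodal plane model has $\binom{d_2-1}2-g\ge4$ nodes. Corollary 4.3, applied to two of them, gives the bound $\binom{d_2}2-4$. The last inequality follows from $d_2\le(2g+8)/3$. $\square$

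**Corollary 5.2.** *For a very general curve of any genus $g\ge6$, the upper bound in (0.1) is strict.*

*Proof.* The upper bound in Theorem 5.1 is smaller than the first two terms of the minimum in (0.1). It remains to compare it with
$$
c=\binom{d_3-1}2-g\ \ge\ \frac{9g^2}{32}+\frac g8+1 .
$$
If $g$ is even, then $d_1=g/2+1$, and
$$
c-\big(d_1(d_1-1)-1\big)\ge\frac{g^2-12g+64}{32}>0 .
$$
If $g\ge21$, then
$$
c-\frac{2g^2+13g-16}{9}\ge\frac{(g-20)(17g-40)}{288}>0 .
$$
The remaining genera are covered by the following table.

| $g$ | 7 | 9 | 11 | 13 | 15 | 17 | 19 |
|---|---|---|---|---|---|---|---|
| $\binom{d_2}2-4$ | 17 | 24 | 41 | 51 | 62 | 87 | 101 |
| $c$ | 21 | 27 | 44 | 53 | 76 | 88 | 117 |

This completes the comparison. $\square$

**Corollary 5.3.** *Let $C$ be any non-hyperelliptic curve of genus three. The theta divisor of its Jacobian has degree of irrationality at most $5$. In particular, its Gauss map, which has degree $6$, is not of minimal degree.*

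*Proof.* The theta divisor is isomorphic to $C^{(2)}$, and $C$ is a smooth plane quartic. Apply Corollary 4.3 with $n=4$ and $m_1=m_2=1$. $\square$
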